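\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hmargin=2.5cm,vmargin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\h}{\mathbf h}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\A}{\mathbf a}
\newcommand{\ba}{\bm\alpha}
\newcommand{\bg}{\bm\gamma}
\newcommand{\bt}{\bm\theta}
\newcommand{\D}{\,\mathrm d}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\vol}{vol}

\title[Rational lines on hypersurfaces]{The density of rational lines on hypersurfaces:\\ A short proof}
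\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D72, 11P55, 14G05}
\keywords{Circle method, rational lines, Weyl differencing}

\begin{document}

\begin{abstract}
We give a short proof of Brandes's asymptotic formula for the number of pairs of integer points, of heights at most $X$ and $Y$, that lie in a suitable Zariski-open subset of a non-singular hypersurface of degree $d$ and span a line on the hypersurface. One exponential sum estimate covers all $X$ and $Y$. The argument uses no geometry of numbers and requires only $n>3\cdot 2^{d+1}d^3(d+2)$ variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $F\in\Z[x_1,\ldots,x_n]$ be a non-singular form of degree $d$, and let $\mathcal V\subseteq\C^n$ be its zero set. When $n>2^d(d-1)$, a theorem of Birch \cite{Bi} counts the integer points of $\mathcal V$ in a large cube, with a leading constant that is a product of local densities. The corresponding problem for lines concerns the pairs $\x,\y\in\Z^n\setminus\{\mathbf 0\}$ with $|\x|\le X$ and $|\y|\le Y$ for which
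\begin{equation}\label{line}
F(u\x+v\y)=0\quad\text{as a polynomial in $u$ and $v$.}
\end{equation}
Brandes counted these pairs for $X=Y$ in \cite{Br14}. In \cite{Br15} she allowed unequal heights, with $n$ large in terms of the ratio of their logarithms. For recent progress on diagonal cubic forms, see Parsell and Yeon \cite{PY}.

If $Y$ is much smaller than $X$, a single point $\y$ lying on unusually many lines can outweigh all the others. One therefore fixes a Zariski-open set $\mathcal U\subseteq\mathcal V\setminus\{\mathbf 0\}$ and studies the number $N_{\mathcal U}(X,Y)$ of pairs as above with $\x,\y\in\mathcal U$. The main theorem of Brandes \cite{Br21} evaluates this number without any relation between $X$ and $Y$, for $d\ge5$ and $n>2^{d-1}d^4(d+1)(d+2)$. We reprove it in the following form, in which $D=\frac12d(d+1)$.

\begin{thm}\label{main}
Suppose that $F$ is non-singular of degree $d\ge2$ and that
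\[
n>3\cdot2^{d+1}d^3(d+2).
\]
There are a dense Zariski-open set $\mathcal U\subseteq\mathcal V\setminus\{\mathbf 0\}$ and a number $\nu>0$ such that, for all $X,Y\ge1$,
\[
N_{\mathcal U}(X,Y)=(XY)^{n-D}\chi_\infty\prod_p\chi_p+O\big((XY)^{n-D}\min\{X,Y\}^{-\nu}\big).
\]
Here $\chi_\infty$ and $\chi_p$ are the real and $p$-adic densities of solutions of \eqref{line}, given by \eqref{chiinf} and \eqref{chip}, and the product is absolutely convergent.
\end{thm}

Our bound for $n$ is that of \cite{Br21} multiplied by $12/(d(d+1))$, so every case considered there is covered. The error term needs a comment. In \cite[Theorem~1.1]{Br21} it is printed as $O((XY)^{n-D-\nu})$, which is equivalent to ours when each of $X$ and $Y$ is at most a fixed power of the other. As a uniform statement the printed version is false, and we give a counterexample in \S\ref{S6}. The final summation over $\y$ in \cite[\S6]{Br21} likewise saves only a power of the smaller height.

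Assume from now on that $Y\le X$, as we may by symmetry. The proof in \cite{Br21} obtains an asymptotic formula for each fixed $\y$, using a lattice that depends on $\y$, a shrinking lemma for lopsided boxes and a nested family of arcs. It then appeals to \cite{Br15}, both to sum the main terms and to treat larger $Y$. We instead apply the circle method once, to the pair $(\x,\y)$. We show that after deleting the exceptional $\y$, the normalised exponential sum is $O(H(\ba)^{-\kappa})$, where $H(\ba)$ is the height of the smallest major arc containing $\ba$ and $\kappa>d+2$. If $Y$ exceeds a small power of $H(\ba)$, we difference in both $\x$ and $\y$. If it does not, we fix $\y$, whose size is then harmless. Both cases lead to the same multilinear mean value, which we estimate by pigeonholing and a doubling argument. The resulting bound contains no factor $X^\varepsilon$ or $\log X$, so it controls the minor arcs even for bounded $Y$. It also gives the convergence of the singular series and integral.

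Several ingredients are borrowed. Differencing in two sets of variables comes from \cite{Br14,Br15} and Schindler \cite{Sc14}, and fixing the smaller variable from \cite{Sc16,Br21}. The descent through the degrees follows Schmidt \cite[\S15]{Schm} and Browning and Heath-Brown \cite{BHB}. We handle the linear equation through its number of non-zero coefficients, as does Yamagishi \cite{Ya}. The diagonal argument in Lemma~\ref{geom} and the method of Lemma~\ref{local} go back to Birch \cite{Bi}. The pigeonholing in Lemma~\ref{doubling} adapts that of Davenport \cite[Chapter~13]{Da}. Bernert \cite{Be} has already used pigeonholing in place of the shrinking lemma for Gauss sums, and has given an elementary proof of that lemma. The doubling step is akin to the amplification in proofs of Vinogradov's lemma (see \cite[Appendix~A]{GT}).

\medskip
\noindent\textbf{Notation.} We write $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to $\Z$. For vectors, $|\cdot|$ and $\|\cdot\|$ denote the maximum over the entries. A box is a product of intervals. Sums, averages $\E$ and proportions $\Prob$ are taken over the integer points of the indicated range. Implied constants depend only on $F$.

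\section{Weyl differences}\label{S2}

Let $\Phi$ be the symmetric $d$-linear form with $\Phi(\x,\ldots,\x)=d!F(\x)$, and write
\[
F(u\x+v\y)=\sum_{j=0}^du^jv^{d-j}F_j(\x,\y).
\]
The polynomial $F_j$ has integer coefficients. It equals $\Phi(\x,\ldots,\x,\y,\ldots,\y)/(j!(d-j)!)$, with $j$ entries $\x$, so its natural size is $B_j=X^jY^{d-j}$. Note that $B_0\cdots B_d=(XY)^D$. For $\ba=(\alpha_0,\ldots,\alpha_d)\in(\R/\Z)^{d+1}$ put
\[
T_\y(\ba)=X^{-n}\sum_{|\x|\le X}e\bigg(\sum_{j=0}^d\alpha_jF_j(\x,\y)\bigg),\qquad T(\ba)=Y^{-n}\sum_{|\y|\le Y}T_\y(\ba).
\]
Both sums are $O(1)$.

Let $\partial_\h g(\x)=g(\x+\h)-g(\x)$. For a box $\mathcal C\subseteq[-X,X]^n$ we have
\begin{equation}\label{weyl}
\bigg|\sum_{\x\in\mathcal C}e(g(\x))\bigg|^2=\sum_{|\h|\le2X}\ \sum_{\x\in\mathcal C\cap(\mathcal C-\h)}e(\partial_\h g(\x)),
\end{equation}
and the inner range is again a box. As usual, to take a difference in $\x$ means to apply Cauchy's inequality to all other variables and then use \eqref{weyl}. Differences in $\y$ are taken in the same way.

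For $1\le j\le d$ and $\underline\h=(\h_1,\ldots,\h_{j-1})$, define the vector $\psi_{j,\y}(\underline\h)$ by
\[
\psi_{j,\y}(\underline\h)\cdot\x=\frac{1}{(d-j)!}\Phi(\h_1,\ldots,\h_{j-1},\x,\y,\ldots,\y).
\]
Then $\partial_{\h_1}\cdots\partial_{\h_{j-1}}F_j(\x,\y)$ equals $\psi_{j,\y}(\underline\h)\cdot\x$ plus a term independent of $\x$. Hence $\psi_{j,\y}$ is a $(j-1)$-linear map, with integer coefficients when $\y\in\Z^n$. In particular $\psi_{1,\y}$ is the constant vector $\nabla F(\y)$. The map $\psi_{d,\y}$ does not involve $\y$, and we call it $\psi_d$.

For $L\ge1$ and any box $\mathcal C$ with sides $O(L)$, summing geometric series gives
\begin{equation}\label{linear}
\sum_{\z\in\mathcal C}e(\bt\cdot\z)\ll L^nK_L(\bt),\qquad K_L(\bt)=\prod_{m=1}^n\min\{1,(L\|\theta_m\|)^{-1}\}.
\end{equation}
Given a $(k-1)$-linear map $\psi$ and $\alpha\in\R$, we set
\[
\Upsilon(\alpha\psi;L_1,\ldots,L_k)=\E_{|\h_1|\le2L_1}\cdots\E_{|\h_{k-1}|\le2L_{k-1}}K_{L_k}(\alpha\psi(\underline\h))^2,
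\]
with no average when $k=1$. It is the square in this definition that will spare us all logarithms.

\begin{lem}\label{both}
For $0\le j\le d$ one has
\[
|T(\ba)|^{2^d}\ll\Upsilon(\alpha_j\psi_d;\underbrace{Y,\ldots,Y}_{d-j},\underbrace{X,\ldots,X}_{j}).
\]
\end{lem}

\begin{proof}
Let $j\ge1$. Take $d-j$ differences in $\y$ and $j-1$ differences in $\x$. The former annihilate $F_i$ for $i>j$, and the latter make $F_i$ independent of $\x$ for $i<j$. The phase thus becomes $\alpha_j\psi_d(\underline\h)\cdot\x$ plus terms independent of $\x$. Applying \eqref{linear} to the sum over $\x$ and summing trivially over $\y$, we obtain
\[
|T(\ba)|^{2^{d-1}}\ll\E_{\underline\h}K_X(\alpha_j\psi_d(\underline\h)).
\]
Cauchy's inequality finishes the proof. For $j=0$, use the argument for $j=d$ with the roles of $\x$ and $\y$ exchanged.
\end{proof}

When $\y$ is fixed, the terms of degree greater than $j$ cannot be differenced away. They can, however, be removed once their coefficients have rational approximations.

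\begin{lem}\label{fixed}
Let $1\le j\le d$ and let $\y\in\Z^n$ satisfy $|\y|\le Y$. Suppose that $Q$ is an integer with $1\le Q\le R\le X$, and that $B_i\|Q\alpha_i\|\le R$ for $j<i\le d$. Then
\[
|T_\y(\ba)|^{2^d}\ll\Upsilon(Q\alpha_j\psi_{j,\y};\underbrace{X,\ldots,X}_{j-1},X/R).
\]
\end{lem}

\begin{proof}
After $j-1$ differences in $\x$ we have
\[
|T_\y(\ba)|^{2^{j-1}}\ll\E_{|\underline\h|\le2X}\,X^{-n}\bigg|\sum_{\x\in\mathcal C}e\bigg(\alpha_j\psi_{j,\y}(\underline\h)\cdot\x+\sum_{i>j}\alpha_iG_i(\x)\bigg)\bigg|,
\]
where $\mathcal C\subseteq[-X,X]^n$ is a box depending on $\underline\h$, and $G_i=\partial_{\h_1}\cdots\partial_{\h_{j-1}}F_i(\cdot,\y)$. Put $L=X/R$. Since $QL\le X$, the integer points of $\mathcal C$ split into $O(R^n)$ pieces of the form $\x_0+Q\z$, where $|\x_0|\le X$ and $\z$ runs over a box in $[0,L]^n$.

Consider one piece. The polynomial $G_i$ is a signed sum of $O(1)$ translates of $F_i(\cdot,\y)$ by vectors of size $O(X)$. Hence
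\[
Q^{-1}\big(G_i(\x_0+Q\z)-G_i(\x_0)\big)
\]
is a polynomial in $\z$ with integer coefficients, and those of degree $l\ge1$ are $O(Q^{l-1}X^{-l}B_i)$. In the phase it is multiplied by $Q\alpha_i$, which we may replace by $\pm\|Q\alpha_i\|$. Up to a constant and modulo $1$, the phase is therefore
\[
Q\alpha_j\psi_{j,\y}(\underline\h)\cdot\z+g(\z),
\]
where the coefficients of degree $l$ in $g$ are $O(RQ^{l-1}X^{-l})=O(L^{-l})$. Thus the derivatives of $e(g(\z))$ of order $l\le n$ are $O(L^{-l})$ on $[0,L]^n$. By partial summation in each coordinate and \eqref{linear}, the piece contributes $O(L^nK_L(Q\alpha_j\psi_{j,\y}(\underline\h)))$.

Now sum over the pieces, apply Cauchy's inequality, and use $|T_\y|^{2^d}\ll|T_\y|^{2^j}$.
\end{proof}

\section{A non-singularity condition and a doubling argument}\label{S3}

For $k\ge2$, call a $(k-1)$-linear map $\psi\colon(\C^n)^{k-1}\to\C^n$ \emph{regular} if its zero set has codimension at least $n/2$. For $k=1$, call a vector $\psi\in\C^n$ regular if at least $n/2$ of its entries are non-zero.

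\begin{lem}\label{geom}
There is an algebraic set $\mathcal Z\subseteq\C^n$, containing $\mathbf 0$ and of dimension less than $n/2$, such that $\psi_{1,\y},\ldots,\psi_{d,\y}$ are regular for every $\y\notin\mathcal Z$. In particular, $\psi_d$ is regular.
\end{lem}

\begin{proof}
Recall that if $r$ homogeneous equations of positive degree cut an algebraic cone down to the origin, then the cone has dimension at most $r$.

If $\nabla F(\y)$ is not regular, then $\y$ lies in one of finitely many cones, each defined by the vanishing of all but $r<n/2$ of the partial derivatives of $F$. Since $F$ is non-singular, the remaining $r$ derivatives cut such a cone down to the origin. So these $\y$ form a set of dimension less than $n/2$, and it contains $\mathbf 0$.

For $2\le j\le d$, consider the cone
\[
\mathcal M_j=\{(\y,\underline\h)\in\C^{jn}:\psi_{j,\y}(\underline\h)=\mathbf 0\}.
\]
As $\psi_{j,\y}(\y,\ldots,\y)$ is a non-zero constant times $\nabla F(\y)$, the $(j-1)n$ equations $\h_1=\cdots=\h_{j-1}=\y$ cut $\mathcal M_j$ down to the origin. Hence $\dim\mathcal M_j\le(j-1)n$. If $\psi_{j,\y}$ is not regular, the fibre of $\mathcal M_j$ over $\y$ has dimension greater than $(j-1)n-n/2$. By the theorem on fibre dimensions, such $\y$ form a constructible set of dimension less than $n/2$.

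Take for $\mathcal Z$ the Zariski closure of the union of these sets.
\end{proof}

Our open set is $\mathcal U=\mathcal V\setminus\mathcal Z$. It is dense because every component of $\mathcal V$ has dimension $n-1$.

The open set in \cite{Br21} is defined by the rank of the Hessian. We impose a condition for each $j$ because the Hessian does not control the higher degrees. For instance, let $d\ge4$ and let $G$ be a generic form of degree $d$. Then
\[
x_1^{d-1}x_2+x_1^{d-2}(x_3^2+\cdots+x_n^2)+G(x_2,\ldots,x_n)
\]
is non-singular and has invertible Hessian at $\y=(1,0,\ldots,0)$. Yet at this point \eqref{line} amounts to only three equations in $\x$.

We shall use the trivial bound for integer points (see \cite[Theorem~3.1]{Bro}, combined with B\'ezout's theorem). An algebraic subset of $\C^N$ of dimension at most $s$ contains $O(P^s)$ integer points of height at most $P$, for $P\ge1$, with a constant depending only on $N$ and on the number and degrees of the defining equations. Thus
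\begin{equation}\label{count}
\#\{\y\in\mathcal Z\cap\Z^n:|\y|\le P\}\ll P^{n/2}\qquad\text{and}\qquad\Prob_{|\underline\bu|\le P}\big(\psi(\underline\bu)=\mathbf 0\big)\ll P^{-n/2},
\end{equation}
the latter uniformly over regular $(k-1)$-linear maps $\psi$ with $2\le k\le d$.

\begin{lem}\label{doubling}
The following holds for a sufficiently large constant $C_0$. Let $1\le k\le d$ and $P\ge C_0$, and let $L_1,\ldots,L_{k-1}\ge P$ and $L_k\ge P^{2d+1}$. Let $\psi$ be a regular $(k-1)$-linear map with integer coefficients such that $|\psi(\underline\bu)|\le P^d$ whenever $|\underline\bu|\le P$. If
\[
\Upsilon(\alpha\psi;L_1,\ldots,L_k)\ge C_0P^{-n/2},
\]
then there is an integer $q$ with $1\le q\le P^d$ and $L_1\cdots L_k\|q\alpha\|\le P^{d+k}$.
\end{lem}

\begin{proof}
Write $L=L_k$. Suppose first that $k=1$. If every non-zero entry $t$ of $\psi$ had $\|t\alpha\|>P/L$, then $\Upsilon$ would be at most $P^{-n}$. So we may take $q=|t|$ for one of these entries.

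Now let $k\ge2$. Given $\bt\in[-\frac12,\frac12]^n$, round the entries of $L\bt$ towards zero. This yields $\bv\in\Z^n$ with $\|\bt-\bv/L\|\le1/L$ and $K_L(\bt)^2\ll\prod_m(1+|v_m|)^{-2}$. The last product has a finite sum over $\bv\in\Z^n$, so for some $\bv$ we have
\begin{equation}\label{many}
\Prob_{|\h_i|\le2L_i}\big(\|\alpha\psi(\underline\h)-\bv/L\|\le1/L\big)\gg C_0P^{-n/2}.
\end{equation}

For $1\le i<k$ choose any $m_i\in\{1,2,4,\ldots\}$ with $m_i\le L_i/P$, and put $M=m_1\cdots m_{k-1}$. Divide the range of $\h_1$ into cubes of side $m_1P$ and residue classes modulo $m_1$. This produces $O((L_1/P)^n)$ cells, and any two points of a cell differ by $m_1\bu_1$ with $|\bu_1|\le P$. Fix $\h_2,\ldots,\h_{k-1}$, and subtract one solution $\h_1$ of the inequality in \eqref{many} from every solution in the same cell. By linearity, no cell contains more solutions than there are $|\bu_1|\le P$ with
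\[
\|m_1\alpha\psi(\bu_1,\h_2,\ldots,\h_{k-1})\|\le2/L.
\]
In passing to this inequality, the proportion of solutions therefore falls by at most a constant factor. Treating $\h_2,\ldots,\h_{k-1}$ in the same way, we reach
\[
\Prob_{|\underline\bu|\le P}\big(\|M\alpha\psi(\underline\bu)\|\le\eta\big)\gg C_0P^{-n/2},\qquad\eta=2^{k-1}/L.
\]
As $C_0$ is large, \eqref{count} shows that $\psi(\underline\bu)$ has a non-zero entry for one of these solutions. Hence there is an integer $t_M$ with
\[
1\le t_M\le P^d\qquad\text{and}\qquad\|t_MM\alpha\|\le\eta.
\]
By varying the $m_i$ we obtain this for each of $M=1,2,4,\ldots,M_0$, where $M_0$ is a power of two with $M_0\ge L_1\cdots L_{k-1}/(2P)^{k-1}$.

Take $q=t_1$. We claim that $M\|q\alpha\|\le P^d\eta$ for all these $M$. This is clear for $M=1$. If it holds for $M/2$, then $t_MM\|q\alpha\|\le2P^{2d}\eta\le2^k/P\le\frac12$, and consequently
\[
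M\|q\alpha\|\le t_MM\|q\alpha\|=\|t_MMq\alpha\|\le q\|t_MM\alpha\|\le P^d\eta.
\]
This proves the claim. Taking $M=M_0$ gives $L_1\cdots L_k\|q\alpha\|\le4^{k-1}P^{d+k-1}\le P^{d+k}$.
\end{proof}

\section{Major and minor arcs}\label{S4}

Define
\[
T^*(\ba)=Y^{-n}\sum_{|\y|\le Y,\ \y\notin\mathcal Z}T_\y(\ba),\qquad H(\ba)=\min_{q\ge1}\max\{q,B_0\|q\alpha_0\|,\ldots,B_d\|q\alpha_d\|\},
\]
where $q$ runs over the positive integers. By \eqref{count},
\begin{equation}\label{compare}
T^*(\ba)=T(\ba)+O(Y^{-n/2}).
\end{equation}
Put $\kappa=n/(3\cdot2^{d+1}d^3)$. The hypothesis of Theorem~\ref{main} says that $\kappa>d+2$.

\begin{prop}\label{key}
Uniformly in $\ba$ and in $1\le Y\le X$, one has $T^*(\ba)\ll H(\ba)^{-\kappa}$.
\end{prop}

\begin{proof}
Define $P$ by $H(\ba)=P^{3d^3}$. The choice $q=1$ shows that $H(\ba)\le X^d$, so $X\ge P^{3d^2}$. Suppose that
\[
|T^*(\ba)|\ge CH(\ba)^{-\kappa}=CP^{-n/2^{d+1}}
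\]
for a large constant $C$. Since $T^*\ll1$, this forces $P$ to be large too. We shall deduce that $H(\ba)\le P^{3d^2+d}$, which is a contradiction for $d\ge2$.

\emph{Case 1: $Y\ge P$.} By \eqref{compare} we have $|T(\ba)|^{2^d}\gg CP^{-n/2}$. Moreover, $\psi_d(\underline\bu)\ll P^{d-1}$ for $|\underline\bu|\le P$. Lemmata~\ref{both} and~\ref{doubling} therefore supply, for $1\le j\le d$, positive integers $q_j\le P^d$ with $B_j\|q_j\alpha_j\|\le P^{2d}$. They do so for $j=0$ as well if $Y\ge P^{2d+1}$. Otherwise we take $q_0=1$ and note that $B_0\|\alpha_0\|\le Y^d\le P^{2d^2+d}$. In either event the denominator $q_0\cdots q_d$ shows that $H(\ba)\le P^{3d^2+d}$.

\emph{Case 2: $Y<P$.} There is a point $\y\notin\mathcal Z$ with $|\y|\le Y$ and $|T_\y(\ba)|^{2^d}\gg CP^{-n/2}$. Put $R_j=P^{2d(d-j)}$. For $j=d,d-1,\ldots,0$ we construct positive integers $Q_j$ with
\begin{equation}\label{descent}
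Q_j\le R_j\qquad\text{and}\qquad B_i\|Q_j\alpha_i\|\le R_j\quad(j<i\le d),
\end{equation}
starting from $Q_d=1$. Suppose that $Q_j$ has been found for some $j\ge1$. We have $X/R_j\ge P^{d^2+2d}\ge P^{2d+1}$. The map $\psi_{j,\y}$ is regular, and $\psi_{j,\y}(\underline\bu)\ll P^{j-1}Y^{d-j}\le P^{d-1}$ for $|\underline\bu|\le P$. Hence Lemmata~\ref{fixed} and~\ref{doubling} give a positive integer $q\le P^d$ with $X^jR_j^{-1}\|qQ_j\alpha_j\|\le P^{d+j}$. It follows that
\[
B_j\|qQ_j\alpha_j\|\le P^{d+j}Y^{d-j}R_j\le R_{j-1},
\]
so $Q_{j-1}=qQ_j$ satisfies \eqref{descent} with $j-1$ in place of $j$. Finally, $B_0\|Q_0\alpha_0\|\le Y^d\le R_0$. Thus $H(\ba)\le R_0=P^{2d^2}$.
\end{proof}

For $R>0$, the major arcs $\mathfrak M(R)$ consist of the $\ba$ with $H(\ba)\le R$, and the minor arcs $\mathfrak m(R)$ are their complement. To parametrise them, consider triples $\tau=(q,\A,\bg)$ with $q\ge1$, $\A\in(\Z/q\Z)^{d+1}$, $\gcd(\A,q)=1$ and $\bg\in\R^{d+1}$. Put
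\[
|\tau|=q\max\{1,|\bg|\},\qquad\ba(\tau)=(a_j/q+\gamma_j/B_j)_{0\le j\le d}.
\]
Cancelling common factors shows that $H(\ba)$ is the least value of $|\tau|$ with $\ba(\tau)=\ba$. If $2R^3<Y$, the map $\tau\mapsto\ba(\tau)$ is injective on the set $|\tau|\le R$. Indeed, distinct points $\A/q$ in this range are at least $R^{-2}$ apart, whereas $|\gamma_j/B_j|\le R/Y$.

Let $\D\tau$ denote summation over $q$ and $\A$ together with integration over $\bg$. Since $\D\ba=(XY)^{-D}\D\bg$, for all $R>0$ we have
\begin{equation}\label{volume}
(XY)^D\vol\mathfrak M(R)\le\int_{|\tau|\le R}\D\tau\le\sum_{q\le R}q^{d+1}(2R/q)^{d+1}\ll R^{d+2}.
\end{equation}
Together with Proposition~\ref{key}, this yields
\begin{equation}\label{minor}
\int_{\mathfrak m(R)}|T^*(\ba)|\D\ba\ll\sum_{l\ge0}(2^lR)^{-\kappa}\vol\mathfrak M(2^{l+1}R)\ll(XY)^{-D}R^{d+2-\kappa}.
\end{equation}

\section{The main term}\label{S5}

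Write $\mathbf F=(F_0,\ldots,F_d)$, and set
\[
S(q,\A)=q^{-2n}\sum_{\x,\y\bmod q}e\big(\A\cdot\mathbf F(\x,\y)/q\big),\qquad I(\bg)=\int_{[-1,1]^{2n}}e\big(\bg\cdot\mathbf F(\bm\xi,\bm\zeta)\big)\D\bm\xi\D\bm\zeta.
\]

\begin{lem}\label{local}
If $|\tau|\le Y$, then
\begin{equation}\label{approx}
T^*(\ba(\tau))=S(q,\A)I(\bg)+O(|\tau|/Y).
\end{equation}
Moreover, $S(q,\A)I(\bg)\ll|\tau|^{-\kappa}$ for every $\tau$.
\end{lem}

\begin{proof}
By \eqref{compare} it suffices to prove \eqref{approx} with $T$ in place of $T^*$. Sort $(\x,\y)$ into residue classes modulo $q$. Within a class, the points $(\x/X,\y/Y)$ form a grid whose cells have volume $q^{2n}(XY)^{-n}$ and sides at most $q/Y$. The function $e(\bg\cdot\mathbf F)$ has gradient $O(|\bg|)$, and the cells meeting the boundary of $[-1,1]^{2n}$ have total volume $O(q/Y)$. Summing over the class, we thus get
\[
q^{2n}(XY)^{-n}\sum e\big(\bg\cdot\mathbf F(\x/X,\y/Y)\big)=I(\bg)+O(q(1+|\bg|)/Y).
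\]
Multiplying by $q^{-2n}e(\A\cdot\mathbf F(\x,\y)/q)$ and adding over the classes gives \eqref{approx}.

Now fix $\tau$ and let $X=Y\to\infty$. Once $Y>2|\tau|^3$, the injectivity noted in \S\ref{S4} gives $H(\ba(\tau))=|\tau|$. The second assertion therefore follows from \eqref{approx} and Proposition~\ref{key} in the limit.
\end{proof}

Taking $\bg=\mathbf 0$ and $q=1$ in turn, we find that $S(q,\A)\ll q^{-\kappa}$ and $I(\bg)\ll(1+|\bg|)^{-\kappa}$. As $\kappa>d+2$, both
\[
\mathfrak S=\sum_{q\ge1}\ \sum_{\substack{\A\bmod q\\ \gcd(\A,q)=1}}S(q,\A)\qquad\text{and}\qquad\chi_\infty=\int_{\R^{d+1}}I(\bg)\D\bg
\]
converge absolutely. The dyadic summation used for \eqref{minor} also gives
\begin{equation}\label{tail}
\int_{|\tau|\le R}S(q,\A)I(\bg)\D\tau=\mathfrak S\chi_\infty+O(R^{d+2-\kappa}).
\end{equation}

The function $I$ is the Fourier transform of the image under $\mathbf F$ of Lebesgue measure on $[-1,1]^{2n}$. Since $I$ is integrable, this image has a continuous density, whose value at the origin is $\chi_\infty$. In other words,
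\begin{equation}\label{chiinf}
\chi_\infty=\lim_{\delta\to0}(2\delta)^{-d-1}\vol\{(\bm\xi,\bm\zeta)\in[-1,1]^{2n}:|\mathbf F(\bm\xi,\bm\zeta)|\le\delta\}.
\end{equation}
The inner sum in $\mathfrak S$ is multiplicative in $q$ by the Chinese remainder theorem. Hence $\mathfrak S$ is an absolutely convergent product $\prod_p\chi_p$, and orthogonality identifies its factors as
\begin{equation}\label{chip}
\chi_p=\lim_{l\to\infty}p^{l(d+1-2n)}\#\{(\x,\y)\bmod p^l:\mathbf F(\x,\y)\equiv\mathbf 0\bmod p^l\}.
\end{equation}

\section{Conclusion of the proof}\label{S6}

By orthogonality, $(XY)^n\int T^*(\ba)\D\ba$ counts the solutions of \eqref{line} with $|\x|\le X$, $|\y|\le Y$ and $\y\notin\mathcal Z$. For each of these, $\x$ and $\y$ lie in $\mathcal V$. By \eqref{count}, the number of them with $\x\in\mathcal Z$ is
\[
\ll X^{n/2}Y^n\le(XY)^{n-D}X^{2D-n/2}\le(XY)^{n-D}Y^{-1}.
\]
Choose $R=\frac12Y^{1/(d+4)}$, so that $2R^3<Y$. We use \eqref{approx}, \eqref{volume} and \eqref{tail} on $\mathfrak M(R)$, and \eqref{minor} on $\mathfrak m(R)$. This gives
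\[
(XY)^{D-n}N_{\mathcal U}(X,Y)=\chi_\infty\prod_p\chi_p+O\big(R^{d+3}Y^{-1}+R^{d+2-\kappa}\big).
\]
The estimates remain valid when $R<1$, in which case the major arcs are empty. Theorem~\ref{main} follows, with $\nu=\min\{1,\kappa-d-2\}/(d+4)$.\qed

\medskip
It remains to show that the saving $\min\{X,Y\}^{-\nu}$ cannot be replaced by $(XY)^{-\nu}$. Let $n$ be even and as large as we please, and take
\[
F(\x)=\sum_{i=1}^n(-1)^i(2^ix_i)^d.
\]
For a non-zero integer vector with $|\y|\le1$, the last non-zero term of $F(\y)$ outweighs all the others. Hence $N_{\mathcal U}(X,1)=0$ for every $X$ and every $\mathcal U\subseteq\mathcal V\setminus\{\mathbf 0\}$.

On the other hand, the substitution $x_i=2^{n-i}\xi_i$, $y_i=2^{n-i}\zeta_i$ turns \eqref{line} into the system
\[
\sum_{i\text{ odd}}\xi_i^j\zeta_i^{d-j}=\sum_{i\text{ even}}\xi_i^j\zeta_i^{d-j}\qquad(0\le j\le d).
\]
For $|\bm\xi|,|\bm\zeta|\le2^{-n}X$, the variables on each side can be chosen in $\gg X^n$ ways, and the vector of sums takes $O(X^{2D})$ values. By Cauchy's inequality there are $\gg X^{2n-2D}$ solutions. Only $O(X^{3n/2})$ of them have $\x$ or $\y$ in $\mathcal Z$, so Theorem~\ref{main} with $X=Y$ shows that $\chi_\infty\prod_p\chi_p>0$. An error term $O((XY)^{n-D-\nu})$ would then force $N_{\mathcal U}(X,1)\gg X^{n-D}$ for large $X$, which is impossible.

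\end{document}
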